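\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\hat{\widehat}
\def\D{\Delta}
\def\fpt{\operatorname{fpt}}
\def\lct{\operatorname{lct}}
\def\rank{\operatorname{rank}}
\def\height{\operatorname{ht}}
\def\diag{\operatorname{diag}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\calJ{\mathcal{J}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}

\begin{document}
\title{The $F$-pure threshold of a sum of determinantal ideals}
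\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $F$-pure thresholds and the test ideals of sums of determinantal ideals coming from several submatrices of a generic matrix, provided that the submatrices slide across the matrix in one direction. One-sided mixed ladders and nested submatrices are special cases. The thresholds do not depend on the characteristic, and the same formulas give the log canonical thresholds and multiplier ideals over the complex numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a generic matrix over a field of positive characteristic. Take several submatrices of $X$, and from each of them the minors of some size. We find the $F$-pure threshold and the test ideals of the ideal that these minors generate, for a class of configurations that includes one-sided ladders and all chains of submatrices.

Takagi and Watanabe~\cite{TW} introduced $F$-pure thresholds, and Hara and Yoshida~\cite{HY} the test ideals that refine them. In a polynomial ring both have elementary descriptions, see \cite{MTW, BMS}:

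\begin{definition}
Let $R$ be a polynomial ring over a field of characteristic $p>0$, let $\frakm$ be the ideal of the variables, and let $\fraka\subseteq\frakm$ be a nonzero homogeneous ideal. Below, $q$ runs over the powers of $p$, and $J^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $J$. The \emph{$F$-pure threshold} of $\fraka$ is
\[
\fpt(\fraka)=\lim_{q\to\infty}\frac{\max\{l\mid\fraka^l\nsubseteq\frakm^{[q]}\}}{q}\,.
\]
For a real number $\lambda>0$, the \emph{test ideal} $\tau(\fraka^\lambda)$ is the smallest ideal $J$ with $\fraka^{\lceil\lambda q\rceil}\subseteq J^{[q]}$ for all $q$. It is homogeneous, and $\fpt(\fraka)$ is the supremum of the $\lambda$ for which $\tau(\fraka^\lambda)=R$.
\end{definition}

The counterparts in characteristic zero are the log canonical threshold $\lct(\fraka)$ and the multiplier ideals $\calJ(\fraka^\lambda)$. For an ideal defined over the rationals, the $F$-pure thresholds of its reductions modulo $p$ tend to the log canonical threshold as $p$ grows \cite[Theorem~3.4]{MTW}, but they need not equal it.

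For the ideal $I_t(X)$ of size $t$ minors of an $m\times n$ matrix, Miller, Singh, and Varbaro~\cite{MSV} proved that
\[
\fpt\big(I_t(X)\big)=\min_{0\le r<t}\frac{(m-r)(n-r)}{t-r}
\]
in every characteristic; the log canonical threshold had been found by Johnson~\cite{Johnson} and Docampo~\cite{Docampo}. Henriques and Varbaro~\cite{HV} went on to compute the test ideals of all sums of products of the ideals $I_t(X)$ of a single matrix, and treated symmetric and skew-symmetric matrices as well. Over $\CC$, Docampo and Nigro~\cite{DN} reduced the log canonical thresholds of Schubert varieties in Grassmannians, and thus of one-sided ladder determinantal ideals, to a linear program. A different invariant, the threshold of the maximal ideal in the quotient by such an ideal, is studied in \cite{FM, Fong}. We work with the following configurations:

\begin{definition}
Let $X$ be an $m\times n$ matrix of indeterminates over a field $\FF$, and set $R=\FF[X]$. For $0\le a\le a'\le m$ and $0\le b\le b'\le n$, the \emph{block} $X(a,a';b,b')$ is the submatrix with rows $a<i\le a'$ and columns $b<j\le b'$. A sequence of blocks
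\[
X_k=X(a_k,a'_k;b_k,b'_k)\,,\qquad k=1,\dots,s\,,
\]
is \emph{sliding} if each of $a_k$, $a'_k$, $b_k$, $b'_k$ is weakly increasing in $k$. We write $m_k\times n_k$ for the size of $X_k$, and for $r\in\NN^s$ we set
\[
I(r)=I_{r_1+1}(X_1)+\dots+I_{r_s+1}(X_s)\qquad\text{and}\qquad h(r)=\height I(r)\,.
\]
\end{definition}

The sequence is \emph{nested} if $a_k=b_k=0$ for all $k$; every chain of submatrices takes this form once rows and columns are permuted. It is a \emph{ladder} if $a_k=0$ and $b'_k=n$ for all $k$; the $I(r)$ are then the one-sided mixed ladder determinantal ideals, i.e., the ideals of vexillary matrix Schubert varieties~\cite{Fulton}. Overlapping blocks that move along the rows, or down the diagonal, give further examples. We write $x_+$ for $\max\{x,0\}$.

\begin{theorem}
\label{theorem:main}
Let $X_1,\dots,X_s$ be a sliding sequence, let $1\le t_k\le\min\{m_k,n_k\}$, and set $I=I_{t_1}(X_1)+\dots+I_{t_s}(X_s)$. If $\FF$ has prime characteristic, then $\fpt(I)$ is the maximum of $\lambda_1+\dots+\lambda_s$ over the real numbers $\lambda_k\ge0$ satisfying
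\[
\sum_{k=1}^s\lambda_k\,(t_k-r_k)_+\ \le\ h(r)\qquad\text{for all }r\in\NN^s\,.
\]
This number is rational and does not depend on $\FF$. For $\FF=\CC$, it is $\lct(I)$.
\end{theorem}

Only the finitely many $r$ with $r_k\le\min\{m_k,n_k\}$ matter, and the case $s=1$ is the theorem of~\cite{MSV}. Proposition~\ref{prop:heights} gives a combinatorial rule for $h(r)$. For a nested sequence or a ladder, the rule is
\begin{equation}
\label{eqn:heights}
h(r)\ =\ \sum_{d\ge1}\ \max_k\,\big(\ell_k(d)-r_k\big)_+\,,
\end{equation}
where $\ell_k(d)$ is the number of entries $x_{ij}$ of $X_k$ with $i+j=d+1$. For instance, let $X$ be $6\times6$, let $X_1$ be a $3\times3$ submatrix, and take $I=I_2(X_1)+I_3(X)$. For $r_2=0,1,2,6$, the values of $h(0,r_2)$ are $36,28,21,9$, those of $h(1,r_2)$ are $36,25,18,4$, and those of $h(3,r_2)$ are $36,25,16,0$. The optimum is at $(4,28/3)$, so $\fpt(I)=40/3$. Two inequalities are needed to see this: the best bound from a single one is $14$.

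Theorem~\ref{theorem:main} follows from a formula for test ideals. Let $\calP$ be the finite set of nonzero primes that are minimal over one of the ideals $I(r)$. Given a prime $\frakp$, let $r_k(\frakp)$ be the rank of $X_k$ modulo $\frakp$. By a \emph{determinantal product} we mean a proper ideal $\fraka=\prod_{k,t}I_t(X_k)^{e_{kt}}$, where $1\le t\le\min\{m_k,n_k\}$, and for such a product we set
\[
e_\frakp(\fraka)=\sum_{k,t}e_{kt}\,\big(t-r_k(\frakp)\big)_+\,.
\]
A symbolic power $\frakp^{(e)}$ with $e\le0$ is the unit ideal.

\begin{theorem}
\label{theorem:test}
Let $\fraka=\fraka_1+\dots+\fraka_M$ be a sum of determinantal products for a sliding sequence, and let $\lambda>0$. If $\FF$ is algebraically closed of prime characteristic, then
\[
\tau(\fraka^\lambda)\ =\ \sum_{\substack{\lambda_1+\dots+\lambda_M=\lambda\\ \lambda_\nu\ge0}}\ \ \bigcap_{\frakp\in\calP}\ \frakp^{\left(\lfloor\sum_\nu\lambda_\nu e_\frakp(\fraka_\nu)\rfloor+1-\height\frakp\right)}\,.
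\]
If $\FF=\CC$, the right-hand side is $\calJ(\fraka^\lambda)$.
\end{theorem}

For $s=1$, this is the result of~\cite{HV} on generic matrices. For ladders, it follows that the $F$-pure threshold in every characteristic is the number found in~\cite{DN}; we know of no earlier computation of the test ideals or multiplier ideals in this case. For nested and general sliding sequences, even the log canonical thresholds appear to be new. Two-sided ladders and arbitrary Schubert determinantal ideals are not covered, and Example~\ref{example:sharp} shows that Theorem~\ref{theorem:test} fails without a hypothesis on the blocks.

The passage from integral closures to test ideals is the method of~\cite{MSV}, as developed in~\cite{HV}. The new ingredient is the description of the integral closures, Theorem~\ref{theorem:closure}.

\section{The computations}

For a single matrix, the integral closure of a product of determinantal ideals is an intersection of symbolic powers, by work of De~Concini, Eisenbud, and Procesi~\cite{DEP} and of Bruns~\cite{Bruns}; see \cite{BC} for a related result on maximal minors of certain submatrices. These proofs rest on straightening laws. We use arcs instead, as do \cite{Docampo, DN}, though we will not need to classify them. We first treat a chain of corners of an invertible matrix, and then reduce to that case.

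Until the proof of Theorem~\ref{theorem:main}, the field $\FF$ is algebraically closed. Two standard facts about primes $\frakp\subseteq\frakq$ of a regular ring are used throughout. First, $\frakp^{(e)}\subseteq\frakq^{(e)}$, by the Zariski--Nagata theorem. Second, if a matrix has rank $r$ modulo~$\frakp$, then its size $t$ minors lie in $\frakp^{(t-r)}$, as one sees by localizing at $\frakp$ and clearing an invertible $r\times r$ submatrix.

\begin{notation}
\label{notation:profile}
Let $Y$ be an $N\times N$ matrix of indeterminates, let $G=\operatorname{GL}_N$, and write $Y[i,j]$ for the upper left $i\times j$ corner of $Y$. Let $B^-$ and $B$ be the groups of lower and upper triangular matrices in $G$. The action of $B^-\times B$ by left and right multiplication preserves each ideal $I_t(Y[i,j])$. Over any field, each orbit contains exactly one permutation matrix. Moreover, a permutation matrix $w$ lies in the closure of $B^-uB$ if and only if $\rank w[i,j]\le\rank u[i,j]$ for all $i,j$; see \cite[Chapter~15]{MS}. The nonzero entries of a permutation matrix are its \emph{pivots}.

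Fix an order in which the rows and columns of $Y$ are \emph{revealed}, one at each of $2N$ steps, the rows from top to bottom and the columns from left to right. After step $k$, one sees a corner $Y_k=Y[i_k,j_k]$. A \emph{profile} is a sequence $\rho_0,\dots,\rho_{2N}$ with
\[
\rho_0=0\,,\qquad\rho_{2N}=N\,,\qquad\rho_k-\rho_{k-1}\in\{0,1\}\,,\qquad\rho_k\le\min\{i_k,j_k\}\,.
\]
The sets $\Sigma_\rho=\{y\mid\rank y_k=\rho_k\text{ for all }k\}$ partition $G$. Let $P_\rho\subseteq\FF[G]$ be the ideal of the closure of $\Sigma_\rho$.

Given $\rho$, a row or column is \emph{active} if $\rho$ increases at the step revealing it, and \emph{idle} otherwise. Let $\alpha(i)$ be the number of active rows among the first $i$, and $\beta(j)$ the number of active columns among the first $j$. Thus $\rho_k=\alpha(i_k)+\beta(j_k)$. Set
\[
c(\rho)=\sum_{d=1}^N\big(d-\alpha(d)-\beta(d)\big)\,.
\]
Each summand is nonnegative, since the first $k$ with $i_k,j_k\ge d$ gives $\alpha(d)+\beta(d)\le\rho_k\le d$.
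\end{notation}

The count in the next lemma is a form of the equality of length and depth for $321$-avoiding permutations~\cite{PT}.

\begin{lemma}
\label{lemma:strata}
Let $\rho$ be a profile.
\begin{enumerate}
\item If $y\in\Sigma_\rho$, then $\rank y[i,j]\le\alpha(i)+\beta(j)$ for all $i,j$.
\item There is a permutation matrix $u\in\Sigma_\rho$ with $\rank u[i,j]=\min\{i,\,j,\,\alpha(i)+\beta(j)\}$ for all $i,j$.
\item The set $\Sigma_\rho$ is irreducible, of codimension $c(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $y$ is a permutation matrix. The rank of $y_k$ is the number of pivots in it, so:
\begin{equation}
\label{eqn:pivot}
\parbox{0.75\textwidth}{of the row and the column through a pivot, the one revealed first is idle, and the other is active.}
\end{equation}
In particular, each pivot of $y[i,j]$ lies in an active row or an active column.

(2) There are as many idle rows as active columns, and as many active rows as idle columns. For each $\nu$, place a pivot where the $\nu$-th idle row meets the $\nu$-th active column, and where the $\nu$-th active row meets the $\nu$-th idle column. Then
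\[
\rank u[i,j]=\min\{i-\alpha(i),\,\beta(j)\}+\min\{\alpha(i),\,j-\beta(j)\}\,.
\]
If row $i$ is revealed at step $k$, before column $j$, then $\rho_k\le j_k$ gives $\alpha(i)\le j_k-\beta(j_k)\le j-\beta(j)$, and the rank is $\min\{i,\alpha(i)+\beta(j)\}$. In the opposite case it is $\min\{j,\alpha(i)+\beta(j)\}$, by symmetry. As the rank is at most $\min\{i,j\}$, the formula follows, and it shows that $u\in\Sigma_\rho$.

(3) Build a matrix of $\Sigma_\rho$ one step at a time. An idle row revealed at step $k$ must lie in the span of the earlier rows, a subspace of codimension $j_k-\rho_k$; an active row must lie outside that span. The same holds for columns. Each step thus passes to a vector bundle, or to a nonempty open subset of one. Hence $\Sigma_\rho$ is irreducible, and its codimension is the sum of $j_k-\rho_k$ over the idle rows and of $i_k-\rho_k$ over the idle columns.

Let there be $\sigma$ idle rows and $\sigma'$ idle columns, so that $\sigma+\sigma'=N$. Let $\iota$ be the number of pairs consisting of an active row and a later idle row, or of an active column and a later idle column. Now $j_k-\rho_k$ is the number of idle columns revealed so far, minus the number of active rows revealed so far, and similarly for $i_k-\rho_k$. The codimension is therefore $\sigma\sigma'-\iota$.

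On the other hand, $d-\alpha(d)-\beta(d)$ is the number of idle rows and columns of index at most $d$, minus $d$. The indices of all the idle rows and columns add up to $\binom{\sigma+1}{2}+\binom{\sigma'+1}{2}+\iota$. Hence
\[
c(\rho)=N(N+1)-\binom{\sigma+1}{2}-\binom{\sigma'+1}{2}-\iota-\binom{N+1}{2}=\sigma\sigma'-\iota\,.\qedhere
\]
\end{proof}

\begin{notation}
Let $u$ be a permutation matrix. A position is \emph{free} if it is to the left of the pivot in its row, and above the pivot in its column. Let $V_u$ be the affine space of matrices that agree with $u$ outside the free positions. Since the entries below a pivot vanish on $V_u$, we have:
\begin{equation}
\label{eqn:unit}
\parbox{0.75\textwidth}{on $V_u$, the rows and columns of the pivots lying in a given corner form a submatrix of determinant $\pm1$.}
\end{equation}
Let $\Omega_u=uB^-B$, which is the principal open set of $G$ where the leading principal minors of $u^{-1}Y$ are nonzero. With $U^-$ the lower unitriangular group, multiplication is an isomorphism
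\begin{equation}
\label{eqn:slice}
(U^-\cap uU^-u^{-1})\times V_u\times B\ \longrightarrow\ \Omega_u\,;
\end{equation}
this is the standard product decomposition of \cite[Lemma~A.4]{KL}.
\end{notation}

The following proposition is the main step. Its proof divides some entries of an arc by the uniformizer, in such a way that the ideals of minors of all the $Y_k$ change predictably at once.

\begin{proposition}
\label{prop:peel}
Let $\frakb=\prod_{k,t}I_t(Y_k)^{e_{kt}}$ be a nonzero ideal of $\FF[G]$. Set
\[
e(\rho)=\sum_{k,t}e_{kt}\,(t-\rho_k)_+\qquad\text{and}\qquad J=\bigcap_\rho P_\rho^{(e(\rho))}\,.
\]
Then $J\subseteq\bar{\frakb}$.
\end{proposition}

\begin{proof}
Let $\calO$ be a discrete valuation ring containing $\FF$, with valuation $v$ and uniformizer~$\pi$. For $y\in G(\calO)$, write $J(y)$ and $\frakb(y)$ for the ideals of $\calO$ obtained by evaluating at $y$. By the valuative criterion for integral dependence \cite[Theorem~6.8.3]{HS}, it is enough to prove that
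\[
v(J(y))\ \ge\ v(\frakb(y))\qquad\text{whenever }\frakb(y)\neq0\,.
\]
We use induction on $v(\frakb(y))$, and may assume that it is positive.

The ideals $J$ and $\frakb$ are stable under $B^-\times B$, so $y$ may be multiplied on the left by $B^-(\calO)$ and on the right by $B(\calO)$. Lifting triangular matrices from the residue field, we arrange that $y$ is congruent modulo $\pi$ to a permutation matrix $u$. By \eqref{eqn:slice}, we may further assume that $y\in V_u(\calO)$, with all free entries divisible by $\pi$. Let $\rho$ be the profile of $u$.

Set $\varepsilon_i=1$ if row $i$ is idle, and $\varepsilon_i=0$ otherwise; define $\eta_j$ likewise for columns. Give position $(i,j)$ the weight $\varepsilon_i+\eta_j-1$. By \eqref{eqn:pivot}, the pivots have weight $0$. We claim that a free position $(i,j)$ has weight $0$ or $1$. Indeed, if row $i$ is revealed before column $j$, then it is also revealed before the column of its own pivot, so it is idle. Otherwise, column $j$ is idle for the same reason.

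The weights grade the polynomial ring $\FF[V_u]$. This grading comes from the action
\[
Y\longmapsto\diag(\xi^{\varepsilon_i})\ Y\ \diag(\xi^{\eta_j-1})\,,\qquad\xi\in\FF^\times,
\]
which preserves $V_u$ and $J$. Hence the image of $J$ in $\FF[V_u]$ is a graded ideal. Let $y'\in V_u(\calO)$ be obtained from $y$ by dividing the free entries of weight $1$ by $\pi$. If $g\in\FF[V_u]$ is homogeneous of weight $e$, then $g(y)=\pi^eg(y')$.

By \eqref{eqn:unit}, the image of $I_t(Y_k)$ in $\FF[V_u]$ is the unit ideal if $t\le\rho_k$. If $t>\rho_k$, it is generated by the size $t$ minors that involve the rows and columns of all $\rho_k$ pivots of $u_k$. The other rows and columns of $Y_k$ are idle by \eqref{eqn:pivot}, so these minors have weight $t-\rho_k$. It follows that $e(\rho)>0$, and that
\[
v(\frakb(y))\ =\ e(\rho)+v(\frakb(y'))\,.
\]

Let $L\subseteq V_u$ be the subspace where the coordinates of weight $1$ vanish. The previous paragraph also shows that $Y_k$ has rank exactly $\rho_k$ at each point of $L$, that is, $L\subseteq\Sigma_\rho$. By the Zariski--Nagata theorem, an element of $J$ vanishes to order at least $e(\rho)$ at each point of $L$, and hence so does its restriction to $V_u$. Each monomial of that restriction therefore has weight at least $e(\rho)$. As the image of $J$ is graded, this and the inductive hypothesis give
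\[
v(J(y))\ \ge\ e(\rho)+v(J(y'))\ \ge\ e(\rho)+v(\frakb(y'))\ =\ v(\frakb(y))\,.\qedhere
\]
\end{proof}

We return to a sliding sequence, and turn its blocks into corners by bordering $X$ with identity matrices. The device is in the spirit of the Zelevinsky map for quiver loci \cite{Zelevinsky, KR}.

\begin{notation}
Set $N=m+n$. Refine the given sequence to a sliding sequence that goes from $X(0,0;0,0)$ to $X(m,m;n,n)$, and in which each step adds or deletes one row or one column: between consecutive blocks, first make the additions and then the deletions. Renumber the result as $X_0,\dots,X_{2N}$, and call the original blocks \emph{marked}. The symbols $I(r)$, $h(r)$, and $\calP$, and the term determinantal product, continue to refer to the marked blocks. An indeterminate lying in none of the $X_k$ has no effect on our statements, since all the ideals involved are extended from the ring in the other indeterminates. We replace such entries of $X$ by $0$, and drop them from $R$.

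Let a step that adds a row or deletes a column of $X$ reveal a row of $Y$, and let a step that adds a column or deletes a row reveal a column of $Y$. Then
\[
i_k=a'_k+b_k\qquad\text{and}\qquad j_k=a_k+b'_k\,.
\]
The rows and columns of $Y$ are now labeled by steps. Let $\hat X$ be the $N\times N$ matrix with entries
\begin{align*}
x_{ij}&\quad\text{in position (add row $i$, add column $j$)},\\
1&\quad\text{in position (add row $i$, delete row $i$)},\\
1&\quad\text{in position (delete column $j$, add column $j$)},
\end{align*}
and $0$ elsewhere. Setting $X=0$ in $\hat X$ gives a permutation matrix $w$. Finally, put
\[
\D=\prod_{d=1}^N\det\hat X[d,d]\,.
\]
We use a term order on $R$ in which the initial term of a minor is its antidiagonal. The product of the leading principal minors of $Y$ is the polynomial by which Knutson~\cite{Knutson} splits matrix Schubert varieties; for a single block, $\D$ is a reflection of the element $\D_0$ of~\cite{MSV}.
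\end{notation}

\begin{example}
Let $X$ be $3\times3$, and mark the two $2\times2$ blocks along the diagonal. Add rows $1,2$ and columns $1,2$; delete row $1$ and column $1$; add row $3$ and column $3$; then delete what remains. This gives
\[
\hat X=\begin{pmatrix}
x_{11}&x_{12}&1&0&0&0\\
x_{21}&x_{22}&0&x_{23}&1&0\\
1&0&0&0&0&0\\
0&x_{32}&0&x_{33}&0&1\\
0&1&0&0&0&0\\
0&0&0&1&0&0
\end{pmatrix},
\]
and $\D=\pm\,x_{11}\,(x_{11}x_{22}-x_{12}x_{21})\,x_{22}\,(x_{22}x_{33}-x_{23}x_{32})\,x_{33}$.
\end{example}

\begin{lemma}
\label{lemma:border}
With the notation above:
\begin{enumerate}
\item The matrix $\hat X$ is the generic element of $V_w$, so $R=\FF[V_w]$. Also, $I_{t+a_k+b_k}(\hat X_k)=I_t(X_k)$.
\item The set $Z_\rho=\Sigma_\rho\cap V_w$ is nonempty if and only if
\begin{equation}
\label{eqn:realize}
\alpha(i_k)+\beta(j_l)\ \ge\ \min\{a'_k,a_l\}+\min\{b_k,b'_l\}\qquad\text{for all }k,l\,.
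\end{equation}
In that case, the ideal $\frakp_\rho$ of its closure is a prime of height $c(\rho)$, and $\D\in\frakp_\rho^{(c(\rho))}$.
\item Each $\frakp\in\calP$ is one of the $\frakp_\rho$. In particular, $\D\in\frakp^{(\height\frakp)}$.
\item The polynomial $\D$ is homogeneous, and its initial term is, up to sign, a square-free monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The position (add row $i$, add column $j$) is free for $w$ precisely when column $j$ is added before row $i$ is deleted, and row $i$ is added before column $j$ is deleted. This says that $x_{ij}$ lies in some $X_k$. No other position is free. Indeed, rows are deleted in the order in which they are added, so (add row $i$, delete row $i'$) would require both $i'<i$ and $i<i'$; the same applies to (delete column $j$, add column $j'$). The position (delete column $j$, delete row $i$) would require row $i$ to be deleted before column $j$ is added, and column $j$ to be deleted before row $i$ is added.

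Next, suppose that $a_l\le a'_k$ and $b_k\le b'_l$. Clearing by means of the entries $1$, we see that
\begin{equation}
\label{eqn:clear}
\parbox{0.75\textwidth}{$\hat X[i_k,j_l]$ is equivalent, by elementary operations and permutations, to the direct sum of $X(a_l,a'_k;b_k,b'_l)$ and an identity matrix of size $a_l+b_k$.}
\end{equation}
The case $k=l$ completes the proof of (1).

(2) The right-hand side of \eqref{eqn:realize} is the rank of $w[i_k,j_l]$. By \eqref{eqn:unit}, this corner has at least that rank at each point of $V_w$, so the condition is necessary by Lemma~\ref{lemma:strata}(1). Conversely, if it holds, then $w$ lies in the closure of the orbit of the matrix $u$ from Lemma~\ref{lemma:strata}(2). Thus the open set $\Omega_w$ meets $\Sigma_\rho$. Under \eqref{eqn:slice}, the set $\Sigma_\rho\cap\Omega_w$ is the product of $Z_\rho$ and the two groups. Hence $Z_\rho$ is nonempty, irreducible, and of codimension $c(\rho)$. Modulo $\frakp_\rho$, the matrix $\hat X[d,d]$ has rank at most $\alpha(d)+\beta(d)$, so its determinant lies in $\frakp_\rho^{(d-\alpha(d)-\beta(d))}$. Now take the product over $d$.

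(3) By (1), the zero set of $I(r)$ is the union of some of the finitely many $Z_\rho$.

(4) Given $d$, choose $k,l$ with $i_k=j_l=d$. Then $a'_k-a_l=b'_l-b_k$, and this number is nonnegative: the left side is if $l\le k$, and the right side is if $k\le l$. By \eqref{eqn:clear}, the $d$-th factor of $\D$ is $\pm\det X(a_l,a'_k;b_k,b'_l)$. Each entry of this block meets the criterion in (1), so none was replaced by $0$. Its antidiagonal consists of variables $x_{ij}$ with $i+j=a_l+b'_l+1=d+1$. The initial terms of different factors thus have no variable in common.
\end{proof}

\begin{theorem}
\label{theorem:closure}
For each determinantal product $\fraka$ of a sliding sequence,
\[
\bar{\fraka}\ =\ \bigcap_{\frakp\in\calP}\frakp^{(e_\frakp(\fraka))}\,.
\]
\end{theorem}

\begin{proof}
The right-hand side contains $\fraka$, and it is integrally closed, being an intersection of valuation ideals. Let $g$ be one of its elements.

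We first check that $g\in\frakq^{(e_\frakq(\fraka))}$ for every prime $\frakq$ with $e_\frakq(\fraka)>0$. Let $r$ be the vector of ranks of the marked blocks modulo $\frakq$, and choose $\frakp\subseteq\frakq$ minimal over $I(r)$. The marked blocks have the same ranks modulo $\frakp$ as modulo $\frakq$. Hence $\frakp\in\calP$ and $e_\frakp(\fraka)=e_\frakq(\fraka)$, and the Zariski--Nagata theorem applies.

Regard $R$ as a subring of the localization $S=\FF[\Omega_w]$ of $\FF[G]$, by means of \eqref{eqn:slice}. Let $\frakb$ be obtained from $\fraka$ by replacing each factor $I_t(X_k)$ with $I_{t+a_k+b_k}(Y_k)$, and let $e(\rho)$ and $J$ be as in Proposition~\ref{prop:peel}. By Lemma~\ref{lemma:border}(1), we have $\frakb S=\fraka S$. If $Z_\rho$ is empty, then $P_\rho S=S$. Otherwise $P_\rho S=\frakp_\rho S$ and $e(\rho)=e_{\frakp_\rho}(\fraka)$. The previous paragraph therefore gives $g\in JS$, so $g$ is integral over $\fraka S$ by Proposition~\ref{prop:peel}. Restricting an equation of integral dependence to $V_w$ shows that $g\in\bar{\fraka}$.
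\end{proof}

\begin{proposition}
\label{prop:heights}
The height $h(r)$ is the least value of $c(\rho)$ over the profiles that satisfy \eqref{eqn:realize}, and for which $\rho_k-a_k-b_k$ is at most the prescribed rank at each marked block $X_k$. In particular, it does not depend on $\FF$. For a ladder or a nested sequence, it is given by \eqref{eqn:heights}.
\end{proposition}

\begin{proof}
The first two assertions follow from Lemma~\ref{lemma:border}. For the last, we number the marked blocks $1,\dots,s$ again, and discard those with $r_k\ge\min\{m_k,n_k\}$.

For a ladder, view the space of matrices as an affine chart of a Grassmannian. The conditions $\rank X_k\le r_k$ are then Schubert conditions relative to a single flag, with rectangular partitions of size $(m_k-r_k)\times(n_k-r_k)$. Together they define the Schubert variety of the union of these partitions, so $h(r)$ is the number of boxes in the union. Placing the rectangles in the upper right corner of $X$ and counting along antidiagonals gives \eqref{eqn:heights}.

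For a nested sequence, the projection of $G$ to its $m\times n$ corner is flat and surjective. So $h(r)$ is the codimension of the set $W\subseteq G$ where $\rank Y[m_k,n_k]\le r_k$ for all $k$. Put
\[
T_k(d)=\min\{d,m_k\}+\min\{d,n_k\}-d-r_k\qquad\text{and}\qquad H(d)=\max_k\,T_k(d)_+\,.
\]
The right-hand side of \eqref{eqn:heights} is $\sum_dH(d)$. The set $W$ is a union of sets $\Sigma_\rho$, and for each of these
\[
\alpha(d)+\beta(d)\ \le\ r_k+(d-m_k)_++(d-n_k)_+\ =\ d-T_k(d)\,.
\]
Hence $c(\rho)\ge\sum_dH(d)$, and so $h(r)\ge\sum_dH(d)$.

For the reverse inequality, we use Lemma~\ref{lemma:strata} with a different order: row $1$, column $1$, row $2$, column $2$, and so on. Note that $H(0)=H(N)=0$, and that $|H(d)-H(d-1)|\le1$. Make row $d$ and column $d$ both idle if $H(d)>H(d-1)$, and both active if $H(d)<H(d-1)$. If $H(d)=H(d-1)$, make exactly one of them active: the row if $m_k<d\le n_k$ for some $k$, and the column otherwise. Then $\alpha(d)+\beta(d)=d-H(d)$, and row $d$ is active only when $H(d-1)\ge1$. We have thus defined a profile $\rho$, with $c(\rho)=\sum_dH(d)$. By Lemma~\ref{lemma:strata}(1), the inclusion $\Sigma_\rho\subseteq W$ will follow from $\alpha(m_k)+\beta(n_k)\le r_k$ for all $k$.

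Suppose that $m_k\le n_k$. On the interval $[m_k,n_k]$, the function $T_l$ is weakly decreasing for $l\le k$, and weakly increasing for $l\ge k$. So $H$ first weakly decreases and then weakly increases there, and it never falls below $m_k-r_k$. Its number of descents is therefore at most $H(m_k)-m_k+r_k$. A column $d$ with $m_k<d\le n_k$ is active only at a descent, whence
\[
\alpha(m_k)+\beta(n_k)\ \le\ \big(m_k-H(m_k)\big)+\big(H(m_k)-m_k+r_k\big)\ =\ r_k\,.
\]
If $m_k>n_k$, then, as the blocks are nested, no $d$ with $n_k<d\le m_k$ satisfies $m_l<d\le n_l$ for any $l$. A row $d$ in this range is thus active only at a descent, and the argument is symmetric.
\end{proof}

\begin{example}
\label{example:sharp}
Theorem~\ref{theorem:test} does not hold for arbitrary blocks. Let $X$ be $3\times3$, and take the following product of ideals of corners:
\[
\fraka=(x_{11})\cdot(x_{11},x_{12},x_{13})\cdot(x_{11},x_{21},x_{31})\cdot(x_{11},x_{12},x_{21},x_{22})^2\cdot(\det X)\,.
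\]
Given a prime $\frakp$, consider those of the first four corners that vanish modulo $\frakp$. Let $\zeta$ be the number of entries in their union, and let $\kappa_0$ be the corank of $X$ after these entries are set to $0$. Either $\zeta\le1$ and $\kappa_0=0$, or $\zeta\ge3$ and $\kappa_0=1$; in both cases, the first four factors contribute at most $\zeta-\kappa_0$ to $e_\frakp(\fraka)$. If $X$ has corank $\kappa$ modulo $\frakp$, then $\height\frakp\ge\zeta+\kappa-\kappa_0$. This is clear when $\kappa-\kappa_0\le1$, and otherwise follows from $\height\frakp\ge\kappa^2$. Hence $e_\frakp(\fraka)\le\height\frakp$, and the formula of Theorem~\ref{theorem:test} would give $\fpt(\fraka)\ge1$.

However, give the entries of $X$ the weights
\[
\begin{pmatrix}2&1&1\\1&1&0\\1&0&0\end{pmatrix}.
\]
Each term of an element of $\fraka$ has weight at least $8$, while a monomial outside $\frakm^{[q]}$ has weight at most $7(q-1)$. So $\fpt(\fraka)\le7/8$.
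\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:test}]
For $\Lambda=(\lambda_1,\dots,\lambda_M)$ with nonnegative entries of sum $\lambda$, put
\[
\theta_\frakp=\sum_\nu\lambda_\nu\,e_\frakp(\fraka_\nu)\qquad\text{and}\qquad Q_\Lambda=\bigcap_{\frakp\in\calP}\frakp^{(\lfloor\theta_\frakp\rfloor+1-\height\frakp)}\,.
\]
Suppose that $\FF$ has characteristic $p>0$. We begin with the inclusion $\tau(\fraka^\lambda)\subseteq\sum_\Lambda Q_\Lambda$. The ideal $\fraka^{\lceil\lambda q\rceil}$ is the sum of the products $\prod_\nu\fraka_\nu^{l_\nu}$ with $\sum_\nu l_\nu=\lceil\lambda q\rceil$. Fix one of these, and choose $\Lambda$ with $\lambda_\nu\le l_\nu/q$ for each $\nu$. For $\frakp\in\calP$ of height $c$, the product lies in $\frakp^{(E)}$ for an integer $E\ge q\theta_\frakp$. The ideal $\frakp R_\frakp$ has $c$ generators, and a monomial of degree $E$ in these, with exponents $E_1,\dots,E_c$, satisfies
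\[
\sum_i\lfloor E_i/q\rfloor\ \ge\ \frac{E-c(q-1)}{q}\ >\ \theta_\frakp-c\,.
\]
Hence, after localizing at $\frakp$, the product lies in $\big(\frakp^{(\lfloor\theta_\frakp\rfloor+1-c)}\big)^{[q]}$. Since Frobenius is flat on $R$, this last ideal is $\frakp$-primary or the unit ideal, and Frobenius powers commute with finite intersections. So the product lies in $Q_\Lambda^{[q]}$, and the inclusion follows.

For the converse, fix $\Lambda$ and a nonzero homogeneous element $g$ of the homogeneous ideal $Q_\Lambda$. By Lemma~\ref{lemma:border}(3),
\[
g\D\ \in\ \frakp^{(\lfloor\theta_\frakp\rfloor+1)}\qquad\text{for all }\frakp\in\calP\,.
\]
Choose rational numbers $\mu_\nu>\lambda_\nu$ with $\sum_\nu\mu_\nu e_\frakp(\fraka_\nu)\le\lfloor\theta_\frakp\rfloor+1$ for all $\frakp\in\calP$, and let $D$ be a common denominator. Theorem~\ref{theorem:closure} gives
\begin{equation}
\label{eqn:integral}
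(g\D)^D\ \in\ \bar{\frakb}\,,\qquad\text{where }\frakb=\prod_\nu\fraka_\nu^{D\mu_\nu}\,.
\end{equation}
An equation of integral dependence yields an $l_0$ with $(g\D)^{Dl}\in\frakb^{l-l_0}$ for all $l\ge l_0$. Let $\gamma$ be a nonzero homogeneous element of $\frakb^{l_0}$. For large $q$, set $l=\lfloor(q-1-\deg\gamma)/D\rfloor$. Since $\sum_\nu\mu_\nu>\lambda$, we obtain
\[
g^q\,\gamma\,\D^{Dl}\ \in\ \frakb^l\ \subseteq\ \fraka^{\lceil\lambda q\rceil}\ \subseteq\ \tau(\fraka^\lambda)^{[q]}\qquad\text{for }q\gg0\,.
\]
By the flatness of Frobenius, $\gamma\D^{Dl}$ lies in $(\tau(\fraka^\lambda):g)^{[q]}$. By Lemma~\ref{lemma:border}(4), each exponent in the initial term of $\gamma\D^{Dl}$ is at most $q-1$, so $\gamma\D^{Dl}\notin\frakm^{[q]}$. The homogeneous ideal $\tau(\fraka^\lambda):g$ is thus not contained in $\frakm$, which means that $g\in\tau(\fraka^\lambda)$.

Now let $\FF=\CC$. The summation theorem \cite{Takagi, JM} states that
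\[
\calJ(\fraka^\lambda)=\sum_\Lambda\calJ\big(\fraka_1^{\lambda_1}\cdots\fraka_M^{\lambda_M}\big)\,,
\]
so it suffices to identify each summand with $Q_\Lambda$. An element $g$ lies in the summand if and only if
\[
v(g)+A(v)\ >\ \sum_\nu\lambda_\nu\,v(\fraka_\nu)
\]
for each divisorial valuation $v$ centered on $\operatorname{Spec}R$, where $A(v)>0$ is the log discrepancy. The order of vanishing along $\frakp$ has log discrepancy $\height\frakp$, so the summand is contained in $Q_\Lambda$.

By Lemma~\ref{lemma:border}(4), the reduction of $\D$ modulo any prime has $F$-pure threshold $1$. Hence $\lct(\D)=1$ at the origin, and so everywhere, as $\D$ is homogeneous. In other words, $A(v)\ge v(\D)$ for all $v$. For homogeneous $g\in Q_\Lambda$, the relation \eqref{eqn:integral} holds as before, and gives
\[
v(g)+A(v)\ \ge\ v(g\D)\ \ge\ \sum_\nu\mu_\nu\,v(\fraka_\nu)\,.
\]
This proves the required strict inequality if some $v(\fraka_\nu)$ is positive; otherwise it follows from $A(v)>0$.
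\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Heights and $F$-pure thresholds are unchanged by extending the field, so we may take $\FF$ to be algebraically closed. Apply Theorem~\ref{theorem:test} with $\fraka_k=I_{t_k}(X_k)$, the blocks being numbered as in the statement. A sum of homogeneous ideals is the unit ideal only if one of them is. Thus $\tau(I^\lambda)=R$ if and only if $\lambda$ is a sum of numbers $\lambda_k\ge0$ with
\[
\sum_k\lambda_k\big(t_k-r_k(\frakp)\big)_+\ <\ \height\frakp\qquad\text{for all }\frakp\in\calP\,.
\]
These heights are positive, so $\fpt(I)$ is the maximum of $\sum_k\lambda_k$ subject to the corresponding weak inequalities.

That system is equivalent to the one in the theorem. In one direction, $\frakp$ contains $I(r(\frakp))$, so $h(r(\frakp))\le\height\frakp$. In the other, if $I(r)\neq0$, then some $\frakp\in\calP$ of height $h(r)$ contains $I(r)$, and $r_k(\frakp)\le r_k$ for each $k$; if $I(r)=0$, the inequality for $r$ reads $0\le0$.

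The same argument with multiplier ideals computes $\lct(I)$ over $\CC$. Finally, the linear program is finite, and by Proposition~\ref{prop:heights} its coefficients are integers that do not depend on $\FF$.
\end{proof}

\end{document}
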